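\documentclass[3p,preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\WF}{\mathrm{WF}_A}

\begin{document}

\begin{frontmatter}
\title{Exponentially convergent Feynman--Fox integrals in the physical region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give an explicit contour on which Mellin--Barnes integrals in any number of variables converge
exponentially in the physical region, below and above thresholds. The contour minimizes an entropy
and has no parameter to tune. For the standard representation of an arbitrary Feynman graph it fails
only at positive solutions of the Landau equations, where we prove that no contour can succeed.
\end{abstract}
\end{frontmatter}

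\tableofcontents

\section{Introduction \label{intro}}
Mellin--Barnes (MB) representations turn a Feynman integral into a multivariate Fox
function~\cite{Fox,HS,Pas1,Primer}. In the Euclidean region the integrand decays exponentially on
contours parallel to the imaginary axes. In the physical region the phases of the arguments can cancel
this decay on a whole cone of directions. What remains is an oscillating power, which need not even be
integrable~\cite{Czakon}. This happens far from any Landau singularity~\cite{Landau}.
For instance, the sunrise with masses $m_1,m_2,m_3$ is a threefold MB integral whose damping is lost
on an entire octant for every $s=-p^2>0$, although its only threshold is $\sqrt s=m_1+m_2+m_3$.

In Ref.~\cite{Pas2} the problem is treated function by function. Kummer transformations move the
arguments out of the interval $(0,1)$ and contiguity relations improve the power behavior, so that
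vertical contours can be kept. Arguments larger than one are left with power-like tails, see also
Ref.~\cite{Pas3}. Other methods rotate all contours by a common angle~\cite{FH}, or combine rotations
with shifts~\cite{DGRU}. Steepest descent contours have been worked out for one variable~\cite{GJK};
the multivariate case was left open in Ref.~\cite{DGJRU}. In recent work the phases are removed from
particular integrals by a change of representation~\cite{BGMRS}, or the MB integral is converted into
series and polylogarithms~\cite{ABFG,MBA}. General constructions exist in Feynman parameter
space~\cite{BMT,JOS}, but we know of none in MB space.

In this work we keep the MB integrand unchanged and construct the contour. The main observation is
that the logarithm of the modulus of the integrand is bounded by a \emph{convex} function of the real
parts of the integration variables. Minimizing this function leads to the following results.
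\begin{enumerate}
\item For a balanced Fox function of any number of variables, with arguments on the boundary of the
domain of exponential convergence, the contour crosses no pole and restores exponential decay, except
on an explicit set of measure zero (Theorem~\ref{thmFox}).
\item For the standard MB representation of any Feynman graph the exceptional set is exactly the set
where the Landau equations have a positive solution, possibly on a face of the Newton polytope.
Elsewhere the decay rate is at least $\gamma^2/8$, where $\gamma$ measures by how much these equations
fail. On the exceptional set no contour gives exponential convergence (Theorem~\ref{thmFeyn}).
\item For Lauricella functions, and for sunrise integrals with any number of loops and arbitrary
masses, the contour is elementary. For the sunrise we also show that rotations cannot work in an
interval below threshold.
\end{enumerate}
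The minimizer that we use is the maximum likelihood point of Birch~\cite{Birch}, i.e.\ the inverse of
the toric moment map~\cite{Fulton}. The relation between Landau equations and faces of the Newton
polytope is also known~\cite{Klausen2,BMT,ST}. The convex bound, the resulting contour and the
convergence theorems are, to our knowledge, new.

By physical region we mean real external momenta together with the Feynman prescription; the results
hold for all real values of the invariants. Section~\ref{gen} deals with Fox functions and
Section~\ref{feyn} with Feynman graphs.

\section{General aspects \label{gen}}
We write a Fox function of $r\ge1$ variables as
\begin{equation}
H(z)=\int_{i\R^r}\frac{d^rw}{(2\pi i)^r}\,\Psi(w)\,z^{-w},\qquad
\Psi(w)=\frac{\prod_{j\le N_1}\Gamma(\alpha_j+b_j\cdot w)}
{\prod_{N_1<j\le N}\Gamma(1-\alpha_j-b_j\cdot w)},
\label{Fox}
\end{equation}
where $z^{-w}=\exp(-w\cdot\ln z)$ and $\ln z=\ell+i\theta$ with $\ell,\theta\in\R^r$. The real parts of
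the contours have been absorbed into the $\alpha_j$. The vectors $b_j\in\R^r$ are the rows of an
$N\times r$ matrix $B$ of rank $r$. For $t\in\R^r$ we define
\begin{equation}
u_j(t)=|b_j\cdot t|,\qquad \|t\|=\sum_{j=1}^N u_j(t),\qquad
h_\theta(t)=\frac{\pi}{2}\Bigl(\sum_{j\le N_1}u_j-\sum_{j>N_1}u_j\Bigr)-\theta\cdot t .
\end{equation}
There are three assumptions:
\begin{itemize}
\item[A1] The integrand is balanced, $\sum_j b_j=0$.
\item[A2] $|\im\alpha_j|<\re\alpha_j$ for $j\le N_1$. For real parameters this is the usual condition
that the contour separates the poles.
\item[A3] $h_0(t)>0$ for $t\neq0$, i.e.\ the integral converges exponentially for positive $z$.
\end{itemize}
We will see that they hold for the standard representation of a Feynman integral. For real parameters,
a numerator whose argument $Y$ has a negative non-integer real part can be brought to the form A2 by
repeated use of $\Gamma(Y)=-\Gamma(Y+1)\,\Gamma(-Y)/\Gamma(1-Y)$. This preserves A1 and A3, but it may
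enlarge the exceptional set found below.

On the vertical contour $w=it$ the integrand is bounded by a power times $e^{-h_\theta(t)}$. Let
\begin{equation}
Z=\{\theta\in\R^r:\ h_\theta(t)\ge0\ \text{for all } t\}.
\end{equation}
This set is convex, and $\theta$ is an interior point exactly when $h_\theta(t)>0$ for all $t\ne0$.
Therefore $H$ is holomorphic in $\ln z$ when $\theta$ is in the interior of $Z$~\cite{HS,Beukers}.
The difficulty of the physical region is that $\theta$ reaches the boundary.

\paragraph{A convex bound}
Given $u\in\R^N$ with $u_j\ge0$, we call $\eta\in\R^r$ \emph{admissible} if all components of
$v=u+B\eta$ are non-negative. For such $\eta$ we define the entropy
\begin{equation}
S_u(\eta)=\sum_{j=1}^N v_j\ln v_j-\ell\cdot\eta,\qquad v=u+B\eta,
\label{entropy}
\end{equation}
with $0\ln0=0$. By A1 we have $\sum_jv_j=\sum_ju_j$. Hence the admissible $\eta$ form a compact convex
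set containing $0$, and $S_u$ is strictly convex on it.

\begin{lemma}\label{lemBound}
Let $\eta$ be admissible for $u=u(t)$. Then $\Psi$ is regular at $w=\eta+it$ and
\begin{equation}
|\Psi(w)\,z^{-w}|\le C\,(1+\|t\|)^{\rho}\,\exp\bigl\{-h_\theta(t)+S_u(\eta)-S_u(0)\bigr\}.
\label{bound}
\end{equation}
The constants $C,\rho$ do not depend on $t,\eta,z$, and are locally uniform in the $\alpha_j$.
\end{lemma}

\begin{proof}
Write $\zeta_j=b_j\cdot w=x_j+iy_j$. Admissibility means $x_j\ge-|y_j|$, so $\zeta_j$ lies in the closed
sector $|\arg\zeta|\le3\pi/4$; moreover $|\zeta_j|\le2\|t\|$. At a pole of a numerator we would have
$-\zeta_j=\alpha_j+k$ with $k\ge0$. By A2 this gives $\zeta_j\neq0$ and $|\arg(-\zeta_j)|<\pi/4$, which
is outside the sector.

Let $\varphi(\zeta)=\re(\zeta\ln\zeta-\zeta)$. In the sector, Stirling's formula bounds each numerator by
a power of $1+|\zeta_j|$ times $\exp\varphi(\zeta_j)$. By the reflection formula, each factor
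$1/\Gamma(1-\alpha_j-\zeta_j)$, which is entire, is bounded by a power times
$\exp\{\varphi(\zeta_j)+\pi|y_j|\}$. Since $\varphi(iy)=-\pi|y|/2$ and $\partial_x\varphi=\ln|x+iy|$,
\begin{equation}
\varphi(x+iy)+\frac{\pi}{2}|y|=\int_0^x\ln|\tau+iy|\,d\tau\ \le\ \int_0^x\ln(|y|+\tau)\,d\tau
\qquad(x\ge-|y|).
\label{key}
\end{equation}
Indeed $|\tau+iy|\le|y|+\tau$ for $\tau\ge0$. For $\tau<0$ this inequality is reversed, and so is the
orientation of the integral. For $x+iy=\zeta_j$ the last integral equals $v_j\ln v_j-u_j\ln u_j-x_j$.
Summing over $j$, and using $\sum_jx_j=0$ and $|z^{-w}|=\exp(-\ell\cdot\eta+\theta\cdot t)$, we obtain
Eq.~\eqref{bound}.
\end{proof}

\paragraph{The contour}
We choose the real part that makes the bound smallest. Let $\eta(u)$ be the unique minimizer of $S_u$,
and put
\begin{equation}
v(u)=u+B\eta(u),\qquad K(u)=S_u(0)-S_u(\eta(u))\ge0 .
\end{equation}
Note that $K(u)=0$ if and only if $\eta(u)=0$.

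\begin{lemma}\label{lemMin}
The functions $\eta(u)$ and $K(u)$ are continuous and positively homogeneous of degree one, and $\eta(u)$
is Lipschitz with a constant that depends only on $B$. If all $u_j>0$, then all $v_j>0$ and
\begin{equation}
\sum_jb_j\ln v_j=\ell,\qquad K=\sum_ju_j\ln\frac{u_j}{v_j}.
\label{stat}
\end{equation}
For every $u\ne0$ we have $K\ge\bigl(\sum_j|u_j-v_j|\bigr)^2\big/\bigl(2\sum_ju_j\bigr)$.
\end{lemma}

\begin{proof}
Homogeneity follows from $S_{\lambda u}(\lambda\eta)=\lambda S_u(\eta)+\lambda\ln\lambda\sum_ju_j$.
Let all $u_j>0$. The derivative of $v\ln v$ tends to $-\infty$ at $v=0$, so the minimum is interior and the
gradient of $S_u$ vanishes. This is the first equation in~\eqref{stat}. Multiplying it by $\eta$ gives
$\ell\cdot\eta=\sum_j(v_j-u_j)\ln v_j$, and hence the second one.

By the implicit function theorem,
\begin{equation}
\frac{\partial\eta}{\partial u}=-(B^TWB)^{-1}B^TW=-\sum_Ip_I\,B_I^{-1}\,\Pi_I,\qquad
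p_I=\frac{(\det B_I)^2\prod_{j\in I}W_{jj}}{\det(B^TWB)},
\label{jac}
\end{equation}
where $W=\mathrm{diag}(1/v_j)$. Here $I$ runs over the sets of $r$ rows with $\det B_I\ne0$, and $\Pi_I$
selects these rows. The second form is a classical consequence of Cramer's rule and the Cauchy--Binet
formula~\cite{BT}. Since $p_I>0$ and $\sum_Ip_I=1$, the derivative is bounded in terms of $B$ alone.
Thus $\eta(u)$ has a Lipschitz extension to the closed orthant.

The extension is still the minimizer. To see this, add $\delta>0$ to every $u_j$. Any vector admissible
for $u$ remains admissible, and the inequality expressing minimality survives the limit $\delta\to0$.
The last claim is Pinsker's inequality~\cite{CT} for positive $u$, and follows by continuity for all $u$.
\end{proof}

Our contour, and the decay guaranteed on it, are given by
\begin{equation}
\mathcal L:\quad w(t)=\eta(u(t))+it,\qquad\qquad D(t)=h_\theta(t)+K(u(t)),\qquad
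\kappa=\min_{\|t\|=1}D(t).
\label{contour}
\end{equation}
For $\theta\in Z$ both terms in $D$ are non-negative. The contour depends on $|z_1|,\dots,|z_r|$ only, so
the same contour serves on both sides of a cut.

\begin{theorem}\label{thmFox}
Let $\theta\in Z$ and $\kappa>0$. Then $H$ extends holomorphically from $\R^r+i\,\mathrm{int}\,Z$ to a
neighborhood of $\ln z$, and
\begin{equation}
H(z)=\int_{\R^r}\frac{d^rt}{(2\pi)^r}\,\det\Bigl(1-i\,\frac{\partial\eta}{\partial t}\Bigr)\,
\Psi(w(t))\,z^{-w(t)} .
\label{main}
\end{equation}
The integrand is bounded by $C(1+\|t\|)^\rho e^{-\kappa\|t\|}$, with $C,\rho$ independent of $z$.
Derivatives with respect to the $\alpha_j$ can be taken under the integral sign and decay at the same rate.

For $\theta\in Z$ we have $\kappa=0$ if and only if there is $t\ne0$ with $h_\theta(t)=0$ and
$\eta(u(t))=0$. For fixed $\theta$ this happens only on a set of $\ell$ of measure zero.
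\end{theorem}

\begin{proof}
The Jacobian exists almost everywhere and is bounded, by Lemma~\ref{lemMin}. Lemma~\ref{lemBound} then
gives the bound. Its uniformity in $\alpha$ and Cauchy's estimates give the statement on derivatives.

Keep $\ell$ fixed and take $\theta'$ in the interior of $Z$. Consider the Lipschitz homotopy
$w=\lambda\,\eta(u(t))+it$, $0\le\lambda\le1$. By convexity $\lambda\eta$ is admissible and
$S_u(\lambda\eta)\le S_u(0)$. Hence no pole is met, and the integrand is bounded by a power times
$e^{-h_{\theta'}(t)}$. Apply Stokes' theorem to the part $\|t\|\le T$. The lateral boundary has an area
polynomial in $T$, so its contribution vanishes as $T\to\infty$. This proves Eq.~\eqref{main} at
$\ell+i\theta'$.

Since $|w(t)|\le C\|t\|$ and $\kappa>0$, the integral over the fixed contour $\mathcal L$ is holomorphic in
a ball centered at $\ln z$. It agrees with $H$ at $\ell+i\theta'$ for an open set of $\theta'$. By the
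identity theorem it agrees with $H$ on the whole intersection of the ball with
$\R^r+i\,\mathrm{int}\,Z$, which is convex.

The criterion for $\kappa=0$ follows from the definition of $D$. Let $t$ satisfy it, and let $V\ni t$ be
the subspace annihilated by all $b_j$ with $b_j\cdot t=0$. Small vectors in $V$ are admissible, so that
minimality at $\eta=0$ requires
\begin{equation}
\ell\cdot\eta'=\sum_{j:\ b_j\cdot t\ne0}(b_j\cdot\eta')\,\ln|b_j\cdot t|\qquad\text{for all }\eta'\in V .
\label{HK}
\end{equation}
The right-hand side defines a smooth map from an open subset of $V$ to the dual of $V$. By A1 it is
homogeneous of degree zero in $t$, so its image has measure zero. There are finitely many $V$.
\end{proof}

For $V=\R^r$, Eq.~\eqref{HK} reads $|z_k|=\prod_j|b_j\cdot t|^{b_{jk}}$. This is the modulus of the
Horn--Kapranov parametrization of the singular locus of a hypergeometric function~\cite{Kap}. Only the
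directions $t$ in which the damping is lost give exceptional points.

\paragraph{Numerical integration}
The kinks of $\mathcal L$ would spoil a rule of high order, but they are easily dealt with. Let
$\kappa>0$. Divide $\R^r$ into simplicial cones on which every $b_j\cdot t$ has a fixed sign, and let
$\tilde\eta(t)$ interpolate $\eta(u(t))$ linearly between the edges of the cones. Since $u(t)$ is linear on
each cone, $\tilde\eta$ is admissible. By uniform continuity, a fine enough subdivision gives
\begin{equation}
\tilde D_\theta(t)=h_\theta(t)+S_u(0)-S_u(\tilde\eta)\ge\tfrac12\,\kappa\,\|t\| .
\end{equation}
The proof of Eq.~\eqref{main} applies to $\tilde\eta$ as well. Indeed, by convexity the exponent in
Eq.~\eqref{bound} along the homotopy is at most $-(1-\lambda)h_{\theta'}-\lambda\tilde D_{\theta'}$,
which is negative for interior $\theta'$ close to $\theta$.

On each cone $w$ is linear in coordinates $\tau_1,\dots,\tau_r\ge0$, and the Jacobian is constant. A small
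complex shift of $\tau$ amounts to a small shift of the $\alpha_j$. Therefore the integrand is holomorphic,
and decays exponentially, within a fixed distance of the orthant. Truncate at $\tau_k\le T$ and use a
$q$-point Gauss--Legendre rule on each unit interval. The standard estimate for analytic
integrands~\cite{Tref} gives an error $O(e^{-\delta T}+e^{-\delta q})$ for some $\delta>0$. At fixed $z$ and
$\alpha$, an absolute error $10^{-P}$ is thus reached with $O(P^{2r})$ evaluations of the integrand.

In the examples we restore the real shift of the contour and write $w=\sigma+\eta+it$, with $\sigma$ chosen
so that A2 holds.

\paragraph{Example 1: hypergeometric functions}
For $a_j>0$, Barnes' integral is
\begin{equation}
{}_{q+1}F_q(\mathbf a;\mathbf c;x)=\frac{\prod_j\Gamma(c_j)}{\prod_j\Gamma(a_j)}
\int\frac{dw}{2\pi i}\,\Gamma(w)\,\frac{\prod_{j=1}^{q+1}\Gamma(a_j-w)}{\prod_{j=1}^q\Gamma(c_j-w)}\,(-x)^{-w}.
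\end{equation}
Here $Z=[-\pi,\pi]$, and each of the slopes $\pm1$ occurs $q+1$ times. Equation~\eqref{stat} gives
\begin{equation}
\eta=|t|\,\tanh\frac{\ln|x|}{2q+2}.
\end{equation}
We recover the familiar bending of a one-dimensional contour: to the left for $0<x<1$, to the right for
$x>1$. The only exceptional point is $x=1$. The result is the boundary value of the function, so the
imaginary part is correct on both intervals.

\paragraph{Example 2: Lauricella functions}
For $a_0,\dots,a_r>0$, and with $w_0=-\sum_{j\ge1}w_j$,
\begin{equation}
F_D^{(r)}(a_0;a_1,\dots,a_r;c;\mathbf x)=\frac{\Gamma(c)}{\prod_{j=0}^r\Gamma(a_j)}
\int\frac{d^rw}{(2\pi i)^r}\,\frac{\Gamma(a_0+w_0)}{\Gamma(c+w_0)}
\prod_{j=1}^r\Gamma(w_j)\,\Gamma(a_j-w_j)\,(-x_j)^{-w_j}.
\end{equation}
We have $h_\theta=\sum_{j\ge1}(\pi|t_j|-\theta_jt_j)$. Put $x_0=1$, $t_0=-\sum_{j\ge1}t_j$ and
$\eta_0=-\sum_{j\ge1}\eta_j$. The components of $v$ are $|t_j|\pm\eta_j$ for $j=0,\dots,r$.
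Equation~\eqref{stat} says that $(|t_j|+\eta_j)/(|t_j|-\eta_j)=|x_j|/\chi$ with a common $\chi$. Therefore
\begin{equation}
\eta_j=|t_j|\,\frac{|x_j|-\chi}{|x_j|+\chi},\qquad\qquad
\sum_{j=0}^r|t_j|\,\frac{|x_j|-\chi}{|x_j|+\chi}=0 .
\label{Lau}
\end{equation}
For $t\ne0$ the sum is strictly decreasing in $\chi>0$ and has exactly one root.

The condition $h_\theta(t)=0$ requires $t_j=0$ unless $x_j>0$, and $\theta_jt_j\ge0$. The condition $\eta=0$
requires all $|x_j|$ with $t_j\ne0$ to be equal. There are two possibilities:
\begin{enumerate}
\item $t_0\neq0$, and then $x_j=1$ for some $j\ge1$;
\item $t_0=0$, and then two equal positive arguments are approached from opposite sides of the real axis.
\end{enumerate}
If all arguments carry the same prescription, Eq.~\eqref{Lau} gives exponential convergence for all real
$x_j\ne0,1$, with no condition on $c$. For $r=2$ this one formula replaces the seven cases of
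Ref.~\cite{Pas2}.

\section{Feynman integrals \label{feyn}}
\subsection{Arbitrary graphs}
Consider a connected graph $\mathcal G$ with $L$ loops, $n$ propagators $(q_k^2+m_k^2)^{-\nu_k}$ and
Symanzik polynomials $U$ and $F$. The measure is $d^dq/\pi^{d/2}$ for each loop, after Wick rotation, and
$\omega=\sum_k\nu_k-Ld/2$. Write
\begin{equation}
G=U+F=\sum_{j=1}^Nc_j\,x^{e_j},\qquad c_j\ne0,\qquad e_j\in\{0,1,2\}^n .
\end{equation}
Equal exponents are allowed in $F$, so a monomial whose coefficient vanishes by accident can be kept by
writing $0=1-1$. By Newton polytope we mean the convex hull of the listed exponents. Let $A$ be the matrix
with columns $a_j=(1,e_j)$. We assume that it has rank $n+1$, since otherwise the integral is scaleless.
The Lee--Pomeransky representation~\cite{LP} is
\begin{equation}
I=\frac{J(c;\beta)}{\Gamma(d/2-\omega)\prod_k\Gamma(\nu_k)},\qquad
J(c;\beta)=\int_{\R_+^{n+1}}\prod_{k=0}^n\frac{dx_k}{x_k}\;x^\beta\exp\Bigl(-\sum_jc_j\,x^{a_j}\Bigr),
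\label{LP}
\end{equation}
where $\beta=(d/2,\nu_1,\dots,\nu_n)$ and $x^{a_j}=x_0\,x^{e_j}$. It converges for $\re c_j>0$ and $\beta$ in
the interior $\mathcal C$ of the cone generated by the $a_j$. We first take $\beta\in\mathcal C$, so that
$\beta=A\alpha$ with all $\alpha_j>0$.

\paragraph{Mellin--Barnes representation}
Order the terms so that $A=(A_0,A_1)$ with $A_0$ invertible, and let $r=N-n-1$. If $r=0$ then $J$ is a product
of Gamma functions and powers, so we assume $r\ge1$. Insert the MB representation of the last $r$
exponentials in Eq.~\eqref{LP} and integrate over $x$. This gives the standard result~\cite{Klausen1}
\begin{equation}
J=\frac1{|\det A_0|}\int_{i\R^r}\frac{d^rw}{(2\pi i)^r}\prod_{j=1}^N
\Gamma(\alpha_j+b_j\cdot w)\,c_j^{-\alpha_j-b_j\cdot w},\qquad
B=\begin{pmatrix}-A_0^{-1}A_1\\ 1\end{pmatrix}.
\label{MB}
\end{equation}
Up to a prefactor this is Eq.~\eqref{Fox} with $N_1=N$ and $\ln z=B^T\ln c$. The columns of $B$ span the
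kernel of $A$. The first row of $AB=0$ gives A1, while A2 and A3 are evident.

With $y=Bt$ we have $\sum_jy_j=0$, and therefore
\begin{equation}
h_\theta(t)=\sum_j\Bigl[\frac\pi2\,|y_j|-\Bigl(\arg c_j+\frac\pi2\Bigr)\,y_j\Bigr].
\label{hF}
\end{equation}
If all $\arg c_j\in[-\pi,0]$, then $\theta\in Z$. If all $\arg c_j\in(-\pi,0]$, then $\theta$ is an interior
point, and Eq.~\eqref{MB} is the analytic continuation from positive coefficients. For real kinematics the
Feynman prescription is the limit $c_j\to c_j-i0$, in which the negative coefficients have
$\arg c_j=-\pi$. In this limit
\begin{equation}
h_\theta(t)=\pi\sum_{j:\ c_jy_j<0}|y_j| .
\label{hreal}
\end{equation}
The vertical contour has no exponential damping on the cone where every $y_j$ is zero or has the sign of $c_j$.

\paragraph{Landau equations}
For a face $Q$ of the Newton polytope, which may be the polytope itself, let $F_Q$, $U_Q$, $G_Q$ be the sums of
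the terms with exponent in $Q$. We also define
\begin{equation}
\gamma=\inf_{x\in\R_+^n}\ \frac{\max\{\,|G|,\ |x_1\partial_1G|,\ \dots,\ |x_n\partial_nG|\,\}}
{\sum_j|c_j|\,x^{e_j}},\qquad 0\le\gamma\le2 .
\end{equation}
We say that a contour \emph{converges exponentially at $c$} if it has two properties. First, the integral in
Eq.~\eqref{MB} taken over it gives $J(c';\beta)$ for all $c'$ near $c$ with $\im c'_j<0$. Second, at $c$ it
converges absolutely after the insertion of $e^{\delta|w|}$ for some $\delta>0$.

\begin{theorem}\label{thmFeyn}
Let the kinematics be real and $\beta\in\mathcal C$. The following statements are equivalent.
\begin{itemize}
\item[(a)] For no face $Q$ of the Newton polytope of $F$ do the Landau equations
$F_Q=\partial_1F_Q=\dots=\partial_nF_Q=0$ have a solution with all $x_k>0$.
\item[(b)] $\gamma>0$.
\item[(c)] $\kappa>0$, so that Eq.~\eqref{main} gives the Feynman integral with an exponentially decaying integrand.
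\item[(d)] Some contour converges exponentially at $c$.
\item[(e)] As a function of $N$ independent coefficients, $J$ extends holomorphically from $\im c_j'<0$ to a
neighborhood of $c$.
\end{itemize}
Furthermore $\kappa\ge\gamma^2/8$, whatever the number of loops, legs and masses.
\end{theorem}

\begin{proof}
Let $X\subset\R^N$ be the closure of the set of points $(x^{a_1},\dots,x^{a_N})$, $x\in\R_+^{n+1}$. Its nonzero
points are exactly those with $\xi_j=x^{a_j}$ for $e_j\in Q$ and $\xi_j=0$ otherwise, where $Q$ is a face of the
Newton polytope of $G$ and $x\in\R_+^{n+1}$~\cite{Fulton}. By compactness
\begin{equation}
\gamma=\min\Bigl\{\bigl\|\textstyle\sum_jc_j\xi_j\,a_j\bigr\|_\infty:\ \xi\in X,\ \sum_j|c_j|\,\xi_j=1\Bigr\}.
\label{gam}
\end{equation}

\emph{(a) is equivalent to (b).} By Eq.~\eqref{gam}, $\gamma=0$ if and only if some $G_Q$ vanishes with its
gradient at a positive point. At such a point $U_Q+F_Q=0$, and Euler's identity gives $L\,U_Q+(L+1)F_Q=0$.
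Hence $U_Q=0$. The coefficients of $U$ are positive, so $Q$ contains no term of $U$. Such faces are exactly the
faces of the Newton polytope of $F$.

\emph{The bound on $\kappa$, and (b) implies (c).} For positive $u$, Eq.~\eqref{stat} says that the vector
$\ln(v_j/|c_j|)$ is annihilated by $B^T$. It is therefore in the range of $A^T$, which means
$v_j=|c_j|\,\xi_j$ with $\xi\in X$. By continuity this holds for all $u\ge0$.

Take $\|t\|=1$, so that $\sum_jv_j=1$. Put $\epsilon_j=\mathrm{sgn}\,c_j$ and $\Delta=\sum_j|u_j-v_j|$.
By Eq.~\eqref{hreal} we have $\sum_j|\epsilon_ju_j-y_j|=2h_\theta/\pi$. Since $Ay=0$ and the entries of $A$ lie
between $0$ and $2$, Eq.~\eqref{gam} gives
\begin{equation}
\gamma\le\Bigl\|\sum_j(\epsilon_jv_j-y_j)\,a_j\Bigr\|_\infty\le2\,\Bigl(\Delta+\frac2\pi\,h_\theta\Bigr).
\end{equation}
Lemma~\ref{lemMin} gives $D\ge h_\theta+\Delta^2/2$. If $\Delta\ge\gamma/2$, then $D\ge\gamma^2/8$. If
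$\Delta<\gamma/2\le1$, then
\begin{equation}
D\ge\frac\pi2\Bigl(\frac\gamma2-\Delta\Bigr)+\frac{\Delta^2}2
\ge\frac12\Bigl(\frac\gamma2+\Delta\Bigr)\Bigl(\frac\gamma2-\Delta\Bigr)+\frac{\Delta^2}2=\frac{\gamma^2}8 .
\end{equation}

\emph{(c) implies (d), and (d) implies (e).} The first implication follows from Theorem~\ref{thmFox} and its proof.
For the second, the factor $e^{\delta|w|}$ makes the convergence uniform in a complex neighborhood of $c$.

\emph{(e) implies (b).} We use three facts about the analytic wave front set $\WF$ of a distribution $\mu$ on
$\R^N$~\cite[Theorems 8.5.6, 9.6.6 and 8.4.18]{Hor}. Let $\xi^0\in\mathrm{supp}\,\mu$.
\begin{itemize}
\item[H1] If $f$ is real and analytic, $df(\xi^0)\ne0$, and $f\le f(\xi^0)$ on $\mathrm{supp}\,\mu$ near $\xi^0$,
then $(\xi^0,\pm df(\xi^0))\in\WF(\mu)$.
\item[H2] Let $\mathrm{supp}\,\mu$ lie in a half-space with normal $\mathbf n$ whose boundary contains $\xi^0$.
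If $(\xi^0,k)\in\WF(\mu)$, then $(\xi^0,k+\lambda\mathbf n)\in\WF(\mu)$ for all real $\lambda$ with
$k+\lambda\mathbf n\ne0$ (Kashiwara's watermelon theorem).
\item[H3] If $\mu$ is homogeneous and $\xi,k\ne0$, then $(\xi,k)\in\WF(\mu)$ if and only if
$(k,-\xi)\in\WF(\hat\mu)$, where $\hat\mu$ is the Fourier transform.
\end{itemize}
Let $\mu$ be the image of the measure $x^\beta\prod_kdx_k/x_k$ under $x\mapsto(x^{a_j})_j$. It is locally finite
because Eq.~\eqref{LP} converges, it is homogeneous under rescaling of $x_0$, and its support is $X$.
For $\im c'_j<0$,
\begin{equation}
\int e^{-ic'\cdot\xi}\,d\mu(\xi)=J(ic';\beta)=e^{-i\pi\beta_0/2}\,J(c';\beta).
\end{equation}
The boundary value of the left-hand side is $\hat\mu$. Thus (e) implies that $\hat\mu$ is real analytic near $c$.

Suppose that $\gamma=0$. Then there is a point $\xi^0\in X\setminus\{0\}$, supported on a face $Q$, with
$\sum_jc_j\xi^0_j\,a_j=0$. Let $c^Q$ be obtained from $c$ by setting to zero the components outside $Q$. For
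$\xi\in X$ near $\xi^0$, the components of $\xi$ in $Q$ lie on the smooth manifold
$\{(x^{a_j})_{e_j\in Q}\}$, which is closed in the positive orthant. The linear function $c^Q\cdot\xi$ vanishes at
$\xi^0$, together with its derivatives along this manifold. Hence $c^Q\cdot\xi\le C|\xi-\xi^0|^2$ on $X$ near $\xi^0$.

Applying H1 to $f=c^Q\cdot\xi-C|\xi-\xi^0|^2$ we obtain $(\xi^0,c^Q)\in\WF(\mu)$. For each $j$ outside $Q$ we have
$\xi_j\ge0$ on $X$ and $\xi^0_j=0$. Therefore H2 restores these components one at a time, and
$(\xi^0,c)\in\WF(\mu)$. By H3, $\hat\mu$ is not analytic at $c$, which contradicts (e).
\end{proof}

\paragraph{Massive graphs}
When all masses are positive, condition (a) takes its textbook form. We list as terms of $F$ all the monomials of
$U\sum_kx_k$, which include those of the kinematic part of $F$. Our prescription then coincides with
$m_k^2\to m_k^2-i0$.

A face $Q$ is obtained by minimizing a weight $g\cdot e_j$. Let $\Lambda$ be the set of lines with
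$g_k>\min g$, and $L_\Lambda$ its number of loops. A spanning tree of maximal weight restricts to a spanning forest
of $\Lambda$. Hence all monomials on $Q$ have degree $L_\Lambda$ in the variables of $\Lambda$. The part of $F$ of
this degree is $U_\Lambda\,F_{\mathcal G/\Lambda}$~\cite{Brown}, where $\mathcal G/\Lambda$ is the graph with
$\Lambda$ contracted. Since $g$ is constant outside $\Lambda$,
\begin{equation}
F_Q=(U_\Lambda)_g\;F_{\mathcal G/\Lambda},
\end{equation}
where $(U_\Lambda)_g$ is the part of $U_\Lambda$ of minimal weight. The first factor is positive, and the two factors
depend on different variables. Every proper subset $\Lambda$ occurs for some $g$. Therefore (a) holds exactly when
neither $\mathcal G$ nor any of its reduced graphs has a solution of the Landau equations with positive Feynman
parameters. This excludes the normal thresholds and the anomalous thresholds with positive parameters.
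Pseudo-thresholds and second-type singularities do not affect the contour.

\paragraph{Dimensional regularization}
The restriction $\beta\in\mathcal C$ is removed by the continuation of Refs.~\cite{NP,BFP}. Let $g$ be an integer
inner normal of a facet of the cone, so that $g\cdot a_j\ge0$. Integration by parts in Eq.~\eqref{LP} gives
\begin{equation}
(g\cdot\beta)\,J(c;\beta)=\sum_j(g\cdot a_j)\,c_j\,J(c;\beta+a_j).
\end{equation}
In each term on the right, $g\cdot\beta$ has increased by at least one, and the corresponding quantity for the other
facets has not decreased. Take $d=4-2\varepsilon$ and real $\nu_k$. After finitely many steps $J$ is a combination,
with coefficients rational in $\beta$, of integrals whose exponents lie in $\mathcal C$ at $\varepsilon=0$.
If a denominator vanishes identically in $\varepsilon$, the $\nu_k$ are regulated as well.

The poles in $\varepsilon$ are now explicit. Since $\eta(u(t))$ and $\kappa$ do not depend on $\beta$, one
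deformation serves for all the terms. By Theorem~\ref{thmFox} we can expand under the integral sign. Under
condition (a), every Laurent coefficient is thus a finite sum of MB integrals that decay at a rate not smaller than
$\gamma^2/8$.

\paragraph{Complex masses}
With real external momenta and $\im m_k^2\le0$ we have $\im c_j\le0$. By Eq.~\eqref{hF}, $\theta$ stays in $Z$ on the
principal sheet, and the contour is built from the $|c_j|$ in the same way. If every line has a nonzero width,
$\theta$ is an interior point and $\kappa>0$ for all real momenta.

\subsection{Self-energies}
Theorem~\ref{thmFox} is not tied to Eq.~\eqref{MB}. The first example uses a representation with fewer variables.

\paragraph{Sunrise}
Consider $n=L+1\ge2$ lines with masses $m_k>0$ joining two vertices. Splitting each propagator and integrating the
massless graph gives the known representation~\cite{BBBS}
\begin{equation}
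I=\frac{(p^2)^{-\omega}}{\prod_k\Gamma(\nu_k)}\int\frac{d^nw}{(2\pi i)^n}\,
\frac{\Gamma(\omega+w_0)}{\Gamma(d/2-\omega-w_0)}
\prod_{k=1}^n\Gamma(w_k)\,\Gamma\Bigl(\frac d2-\nu_k+w_k\Bigr)\Bigl(\frac{m_k^2}{p^2}\Bigr)^{-w_k},
\label{sun}
\end{equation}
where $w_0=-\sum_{k\ge1}w_k$. Condition A2 requires $\sigma_k>\max(0,\nu_k-d/2)$ and $\sum_k\sigma_k<\omega$.
It can be met at every loop order, for instance with $d=2$ and $\nu_k=1$. For $p^2=-s-i0$ and $s>0$ we have
$\theta_k=\pi$ and $h_\theta=\pi\sum_{k\ge1}(|t_k|-t_k)$, which vanishes on the positive orthant.

Put $m_0=\sqrt s$, $t_0=-\sum_{k\ge1}t_k$ and $M=\sum_{k\ge1}m_k$. The components of $v$ are
$v_k=|t_k|+\eta_k$ for $k=0,\dots,n$, each taken twice, with $\sum_{k\ge0}\eta_k=0$. Equation~\eqref{stat} gives
$v_k/v_0=m_k/m_0$. The contour is therefore piecewise linear:
\begin{equation}
w_k=\sigma_k+i\,t_k-|t_k|+\frac{m_k}{\sqrt s+M}\sum_{j=0}^n|t_j|,\qquad k=1,\dots,n .
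\label{suncont}
\end{equation}
Outside the positive orthant $D\ge h_\theta>0$. On the orthant let $T=\sum_{k\ge1}t_k=|t_0|$. The log-sum
inequality~\cite{CT}, applied to the terms with $k\ge1$, gives
\begin{equation}
D=2\sum_{k=0}^n|t_k|\ln\frac{|t_k|}{v_k}\ \ge\ 2\,T\,\ln\frac{(\sqrt s+M)^2}{4\,M\sqrt s}.
\end{equation}
Hence Eq.~\eqref{suncont} gives exponential convergence for every $s>0$ except the normal threshold $s=M^2$, for
any number of loops and any masses.

A flat contour $w=\sigma+(R+i)\,t$, with $R$ a real matrix, cannot achieve this. If $R$ does not preserve one of the
hyperplanes $t_k=0$, $k=0,\dots,n$, then $\re w_k$ takes all real values on that hyperplane, and the contour runs
through poles. Preserving all $n+1$ hyperplanes forces $R$ to be a multiple $\vartheta$ of the identity. This is the
common rotation of Ref.~\cite{FH}. Along a ray in the open positive orthant, Stirling's formula shows that the modulus
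of the integrand behaves like a power of $T$ times
\begin{equation}
\exp\{2\,\vartheta\,\Phi(t)\},\qquad \Phi(t)=\sum_{k=1}^nt_k\ln\frac{t_k}{m_k}-T\ln\frac T{\sqrt s}.
\end{equation}
Let $\min_{k\ge1}m_k<\sqrt s<M$. Then $\Phi$ is negative at $t_k=m_k$, and positive near the axis of the lightest
line. For $\vartheta\ne0$ the integrand grows exponentially along some ray, while for $\vartheta=0$ it is power-like.
For the equal-mass two-loop sunrise, this excludes every flat contour on the whole interval $m^2<s<9\,m^2$.

\paragraph{Kite}
For a general two-point graph with positive masses we use Eq.~\eqref{MB}. The positive solutions of the Landau
equations are found by the classical electrical analogy. For any reduced graph,
\begin{equation}
F/U=\sum_km_k^2\,x_k-s\,\Omega(x),
\end{equation}
where $\Omega$ is the resistance between the external vertices when line $k$ has resistance $x_k$. If $j_k$ are the
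currents for a unit total current, then $\partial_k\Omega=j_k^2$, and the Landau equations give $m_k^2=s\,j_k^2$.
At the entry vertex all currents flow outward and add up to one. Therefore $\sqrt s$ is the sum of the masses of
these lines, which form a cut of the original graph.

By Theorem~\ref{thmFeyn}, the contour $\mathcal L$ converges exponentially for every massive self-energy at every real
$s$ other than the normal thresholds. For the equal-mass kite it covers all $s\ne4\,m^2,\,9\,m^2$. The intervals below,
between and above the two thresholds need no separate treatment.

\subsection{Strategy}
The procedure is the same for all graphs and all kinematic regions:
\begin{enumerate}
\item Derive an MB representation that satisfies A1--A3, with as few variables as possible. Equation~\eqref{MB} is always
available, after making the poles in $\varepsilon$ explicit.
\item For given $t$, minimize the strictly convex function in Eq.~\eqref{entropy}. The Jacobian follows from
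Eq.~\eqref{jac}.
\item Integrate Eq.~\eqref{main}, or its piecewise linear version.
\end{enumerate}
The method has three limitations. First, the number of variables in Eq.~\eqref{MB} grows quickly with the size of the
graph. For shorter representations Theorem~\ref{thmFox} gives a sufficient condition, and we do not claim that it is
necessary. Second, the guaranteed rate vanishes at a threshold, and we do not claim that it is optimal. Third, some
massless on-shell graphs have positive solutions of the Landau equations for generic physical kinematics~\cite{GHJM}.
For them Theorem~\ref{thmFeyn} shows that no contour makes Eq.~\eqref{MB} converge exponentially, even where the
integral is analytic in the physical invariants. A different representation is then needed.

\section{Conclusions \label{conc}}
We have constructed a contour for balanced multivariate Fox functions by minimizing a convex bound on the integrand.
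It crosses no pole, reproduces the Feynman prescription, and replaces the power-like tails of the physical region by
exponential decay, without transformations of the arguments. For the standard MB representation of an arbitrary graph it
succeeds whenever any contour does, namely away from the positive solutions of the Landau equations. All results are
analytic; an implementation, and a comparison of its cost with that of existing programs, remain to be done.

\end{document}
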